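\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
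\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nilpotent orbits and projective symplectic varieties]{Nilpotent orbit closures as singularities of projective symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gg$ be a complex simple Lie algebra, and let $\Orb$ be the adjoint orbit of an element $e\in\gg$ such that $(\ad e)^7=0$. We construct a projective symplectic variety having the normalization of $\overline{\Orb}$ as a transversal singularity. In particular, all the minimal nilpotent orbit closures, the exceptional ones included, appear on projective symplectic varieties. We prove the same result for the Schubert varieties of level at most $8$ in the affine Grassmannian. Our varieties are compactified moduli spaces of equivariant principal bundles on K3 surfaces.
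\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

We begin with the notion of a \textit{symplectic variety}, due to Beauville \cite{Be}. All varieties are complex. A normal variety is symplectic if its smooth locus carries a holomorphic symplectic form which extends holomorphically to a desingularization. Let $(W,o)$ be a germ of a variety. We say that $(W,o)$ is a \textit{transversal singularity} of a variety $X$ if there is an isomorphism of analytic germs
$$(X,x)\cong (W,o)\times(\CC^m,0)$$
for some $x\in X$ and some $m\geq 0$.

The basic local examples come from Lie theory. Let $\gg$ be a simple Lie algebra, and let $\Orb\subset\gg$ be the orbit of a nilpotent element $e$. The normalization $\widetilde{\Orb}$ of $\overline{\Orb}$ is a symplectic variety, with a unique point above $0$, which we denote again by $0$. The minimal orbit $\Orb_{\min}$ plays a special role: the germs $(\overline{\Orb}_{\min},0)$ are exactly the isolated symplectic singularities with smooth projective tangent cone \cite{Be}. The \textit{height} of $\Orb$ is the largest integer $k$ such that $(\ad e)^k\neq0$.

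It is not known which of these singularities can be found on \textit{projective} symplectic varieties. Compactness is a real constraint; for instance, it bounds the local groups of four-dimensional primitively symplectic orbifolds \cite{FM}. The available examples are mostly of classical type. Quotients of abelian varieties give $\CC^{2n}/\pm1$, the minimal orbit closure of type $C_n$. Moduli spaces of sheaves on K3 surfaces are locally quiver varieties \cite{AS,BZ}; they give orbit closures of type $A$, such as the square-zero ones \cite{Ma}, and the square-zero orbit closures of $\mathfrak{sp}_4$ \cite{LS}. To our knowledge, the question was open even for the minimal orbits of types $F_4$, $E_6$, $E_7$, and $E_8$. We answer it for all the minimal orbits, and for many more:

\begin{thmA} \emph{(Section \ref{proofA})}
Let $\Orb$ be a nilpotent orbit of height at most $6$ in a simple Lie algebra. Then $(\widetilde{\Orb},0)$ is a transversal singularity of a projective symplectic variety.
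\end{thmA}

This applies to
\begin{itemize}
\item the minimal orbits, and more generally all the spherical nilpotent orbits, which are those of height at most $3$ \cite{Pa};
\item the orbits of classical type whose Jordan blocks have size at most $4$; and
\item the orbits underlying all the stratified Mukai flops of \cite{Na}, of types $A$, $D$, $E_{6,I}$, and $E_{6,I\!I}$, whose heights are $2$, $2$, $2$, and $4$.
\end{itemize}

Our second result concerns the affine Grassmannian $\Gr=G(\!(t)\!)/G[\![t]\!]$, where $G$ is the simply connected group with Lie algebra $\gg$. If $\lambda$ is a dominant cocharacter of $G$, then the Schubert variety $\Gr_{\leq\lambda}:=\overline{G[\![t]\!].t^\lambda}$ contains the base point $o$. We call $\langle\theta,\lambda\rangle$ its \textit{level}, where $\theta$ is the highest root.

\begin{thmB} \emph{(Section \ref{proofB})}
If $\langle\theta,\lambda\rangle\leq8$, then $(\Gr_{\leq\lambda},o)$ is a transversal singularity of a projective symplectic variety.
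\end{thmB}

A projective symplectic variety is \textit{irreducible symplectic} if, on each of its finite covers that are \'etale in codimension one, the symplectic form generates the algebra of reflexive forms. For the minimal orbits we can reach this smaller class:

\begin{propC} \emph{(Section \ref{minimal})}
If $\gg$ is not isomorphic to any $\mathfrak{sp}_{2n}$, $n\geq1$, then $(\overline{\Orb}_{\min},0)$ is a transversal singularity of an irreducible symplectic variety.
\end{propC}

These results do not amount to a classification. We do not know what happens for large height or level, nor when the smooth factor $\CC^m$ can be removed.

The local picture behind the proofs comes from gauge theory. Kronheimer \cite{Kr} identified nilpotent orbits with spaces of $SU(2)$-invariant instantons on $\RR^4$, and Braverman and Finkelberg \cite{BF} related the affine Grassmannian to instantons invariant under a cyclic group; see also \cite{BFG} for the Uhlenbeck spaces of the plane. On a projective surface, a Donaldson--Uhlenbeck compactification for principal bundles was constructed by Balaji \cite{Ba}. Two things remain to be done: to show that suitable compactifications are symplectic, and to compute their local rings at boundary points. For the first, we use the fact that a set which is analytic for two anticommuting complex structures has even dimension, as in Verbitsky's theory of trianalytic subvarieties \cite{Ve}. For the second, we deform a bundle on a punctured K3 surface.

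In Section \ref{gen}, we construct the projective symplectic varieties. In Section \ref{red}, we reduce the determination of their singularities to a character computation on the plane. This computation is carried out for nilpotent orbits in Section \ref{nilp}, and for Schubert varieties in Section \ref{schub}.

\section{Generalities on Lie algebra bundles over K3 surfaces} \label{gen}

The main result of this section is Proposition \ref{symp}. From now on, $\Gamma\subset SL_2$ denotes either the diagonal cyclic group $\mu_8$ or the binary tetrahedral group, and $K$ denotes a maximal compact subgroup of $G$.

\subsection{Lie algebra bundles}

A \textit{$\gg$-bundle} is a vector bundle $V$ with an $\OO$-linear Lie bracket whose fibers are isomorphic to $\gg$. Since semisimple Lie algebras are rigid, $V$ is \'etale locally isomorphic to $\gg\otimes\OO$. The map $\ad$ identifies $V$ with its sheaf of derivations, which is a direct summand of $\End(V)$. Hence the first order deformations of the $\gg$-bundle $V$ are classified by $H^1(V)\subset H^1(\End(V))$. Group actions on $\gg$-bundles are always required to preserve the bracket.

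\begin{lemma} \label{ext}
A $\gg$-bundle defined outside a finite subset of a smooth surface extends uniquely to a $\gg$-bundle on the surface.
\end{lemma}

\begin{proof}
Its direct image is reflexive, hence locally free, and inherits the bracket. The discriminant of the Killing form vanishes on no curve, hence nowhere. So the new fibers are semisimple, and they are isomorphic to $\gg$ by rigidity.
\end{proof}

\subsection{The surface and the bundle $V_0$}

\begin{lemma} \label{surface}
There exist a K3 surface $S$ of Picard number $20$, a symplectic action of $\Gamma$ on $S$, and a fixed point $p$ such that $T_pS$ is the standard $\Gamma$-module $\CC^2$.
\end{lemma}

\begin{proof}
There is a binary quartic $\Phi(x,y)$ with simple roots such that $\Phi\circ\gamma=\chi(\gamma)\Phi$ for a character $\chi$ of $\Gamma$. We take $x^4+y^4$ in the cyclic case, where $\chi$ has order $2$, and the tetrahedral quartic in the other case, where $\chi$ has order $3$. Let $\Psi(u,v)$ be $uv(u^2+v^2)$, resp.\ $v(u^3+v^3)$. The quartic surface $\Phi(x,y)=\Psi(u,v)$ is smooth, and $\Gamma$ acts on it by
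$$\gamma.[x:y:u:v]=[\gamma(x,y):u:\chi(\gamma)v].$$
This linear map has determinant $\chi(\gamma)$ and multiplies the equation by $\chi(\gamma)$, so it preserves the residue $2$-form. The point $[0:0:1:0]$ has the required tangent representation.

By the local Torelli theorem, the small equivariant deformations of this surface are parametrized by an open set of positive planes in the $\Gamma$-invariant part of its second real cohomology. The action remains symplectic, and the fixed point persists with the same tangent representation. Rational planes are dense, and they give surfaces of Picard number $20$.
\end{proof}

We fix such a surface $S$; it is projective. We choose a finite morphism $S/\Gamma\to\PP^2$, we denote by $f:S\to\PP^2$ the composite, and we polarize $S$ by $H:=f^*\OO(1)$. Unless otherwise stated, stability means slope stability.

\begin{lemma} \label{V0}
There exists a $\Gamma$-equivariant $\gg$-bundle $V_0$ on $S$ which is stable as a vector bundle, and which is isomorphic to $\gg\otimes\OO$, with trivial action on $\gg$, on a $\Gamma$-stable Zariski neighborhood of $p$.
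\end{lemma}

\begin{proof}
Let $C\subset\PP^2$ be a general quartic. Then $f(p)\notin C$, and $C':=f^{-1}(C)$ is smooth and connected. As $K$ is topologically generated by two elements, there is a homomorphism $\pi_1(C)\to K$ with dense image; let $P$ be the associated $G$-bundle on $C$. The image of $\pi_1(C')$ in $\pi_1(C)$ has finite index, so its image in $K$ is still dense. Therefore the pull-back of $\ad(P)$ to $C'$ is an irreducible unitary flat bundle, and it is stable.

The bundle $P$ is trivial on every affine open subset of $C$ \cite{Ha}. We trivialize it on two affine open sets covering $C$. The transition function lies in $G(\CC(C))$, so it is a product of root elements $x_{\alpha_i}(a_i)$ with $a_i\in\CC(C)$. After shrinking the two open sets, we may assume that they are $C\cap\{F_1\neq0\}$ and $C\cap\{F_2\neq0\}$, where $F_1$ and $F_2$ are homogeneous polynomials without common zero on $C$, that $F_1(f(p))\neq0$, and that the $a_i$ are regular on their intersection.

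Lifting the $a_i$ to the affine surface $\{F_1F_2\neq0\}$, we extend $\ad(P)$ to the complement of the finite set $\{F_1=F_2=0\}$, and then to $\PP^2$ by Lemma \ref{ext}. Let $V_0$ be the pull-back of this extension by $f$. It is stable because its restriction to $C'\in|4H|$ is stable, and it is equivariantly trivial above $\{F_1\neq0\}$.
\end{proof}

\subsection{Instantons and their compactification}

The Ricci-flat K\"ahler metric in the class $c_1(H)$ is hyperk\"ahler and $\Gamma$-invariant. Let $I$ be the given complex structure. The K\"ahler classes of the parallel complex structures that anticommute with $I$ form a circle in the period plane, and this plane is rational. So we can choose such a structure $J$ whose K\"ahler class is a positive multiple of an integral class. Then $S_I=S$ and $S_J$ are both polarized projective surfaces, and $\Gamma$ acts holomorphically on both. Below, $\bullet$ stands for $I$ or $J$.

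Let $r:=\dim(\gg)$, and let $c$ be an integer. We denote by $\II$ the moduli space of irreducible anti-self-dual connections on the Hermitian bundle of rank $r$ with $c_1=0$ and $c_2=c$, and by $\overline{\II}$ its Uhlenbeck closure. The points of $\overline{\II}$ are pairs formed by an anti-self-dual connection and an effective $0$-cycle. Neither space depends on $\bullet$. We will use the following results.

\begin{theorem} \label{known}
\
\begin{enumerate}
\item \emph{(\cite{Do,It,Ko,Mu})} The moduli space of irreducible anti-self-dual connections on any Hermitian bundle over $S$ is a hyperk\"ahler manifold. For the complex structure $\bullet$, it is the corresponding moduli space of stable bundles of degree $0$ on $S_\bullet$, and its holomorphic symplectic form is a multiple of Mukai's form. The holomorphic tensors on such a bundle are exactly the parallel ones.
\item \emph{(\cite[\S8.2]{HL})} There is a projective scheme $M^\mu_\bullet$ whose points are the pairs $(V,z)$, where $V$ is a polystable bundle of rank $r$ on $S_\bullet$ with $c_1(V)=0$, and $z$ is an effective $0$-cycle of degree $c-c_2(V)$. A flat family of semistable torsion-free sheaves with invariants $(r,0,c)$ induces a morphism to $M^\mu_\bullet$, which sends $F$ to the pair formed by $(\mathrm{gr}\,F)^{**}$ and the cycle of $(\mathrm{gr}\,F)^{**}/\mathrm{gr}\,F$. The moduli space $M_\bullet\cong\II$ of stable bundles embeds in $M^\mu_\bullet$.
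\item \emph{(\cite{Li} in rank $2$, \cite{GSTW} in general)} Replacing a polystable bundle by its anti-self-dual connection, and keeping the cycle, defines a homeomorphism from the closure of $M_\bullet$ in $M^\mu_\bullet$ onto $\overline{\II}$.
\end{enumerate}
\end{theorem}

\subsection{The symplectic varieties}

Fix a point $q\in S$. Let $Z\subset\II$ be the set of $\Gamma$-invariant gauge classes of connections whose holonomy group at $q$ is conjugate in $U(r)$ to a subgroup of $\Ad(K)$.

\begin{lemma} \label{Z}
\
\begin{enumerate}
\item A $\Gamma$-invariant point $V\in M_\bullet$ lies in $Z$ if and only if there is a morphism $\Lambda^2V\to V$ which makes one fiber of $V$ a Lie algebra isomorphic to $\gg$. In this case $V$ is a $\gg$-bundle.
\item The set $Z$ is Zariski closed in $M_I$ and in $M_J$.
\item If $V\in M_I$ is a $\Gamma$-equivariant $\gg$-bundle, then $\dim(T_VZ)\leq\dim H^1(S,V)^\Gamma$, where $Z$ has its reduced structure.
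\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{known}(1), the morphisms $\Lambda^2V\to V$ correspond to the holonomy invariant brackets on one fiber. As $S$ is simply connected, the closure of the holonomy group is compact and connected. Every compact connected subgroup of $\Aut(\gg)$ is conjugate to a subgroup of $\Ad(K)$, and isomorphic unitary representations are unitarily isomorphic. This proves (1).

By (1) and Chevalley's theorem, $Z$ is constructible in $M_\bullet$. It is closed in the classical topology because $U(r)$ is compact. This proves (2).

At a point of $Z$, the closure of the holonomy group acts irreducibly on $\gg$ and preserves its own complexified Lie algebra, so it is all of $\Ad(K)$. Hence $\Hom(\Lambda^2V,V)\cong\Hom_G(\Lambda^2\gg,\gg)$ has dimension $1$ at every point of $Z$. By Grauert's theorem, a local universal family over $Z$ is thus a family of $\gg$-bundles. It follows that $T_VZ\subset H^1(S,V)$. Since $\Gamma$ acts trivially on $Z$, we get (3).
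\end{proof}

\begin{lemma} \label{parity}
Let $A$ be a closed subset of a hyperk\"ahler manifold, analytic for both $I$ and $J$. Then the smooth locus and the irreducible components of $A$ are the same for $I$ and $J$. The tangent spaces at smooth points are quaternionic subspaces; in particular, every component has even complex dimension.
\end{lemma}

\begin{proof}
A reduced complex analytic set is smooth at a point if and only if it is a differentiable submanifold near this point \cite[\S2]{Mi}. The irreducible components are the closures of the connected components of the smooth locus. Finally, the tangent spaces are stable under $I$ and $J$.
\end{proof}

\begin{proposition} \label{symp}
Let $Z_0$ be an irreducible component of $Z$, and let $X$ be the normalization of its closure $\overline{Z_0}$ in $M^\mu_I$. Then $X$ is a projective symplectic variety.
\end{proposition}

\begin{proof}
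By Lemmas \ref{Z} and \ref{parity}, $Z_0$ is a closed subvariety of both $M_I$ and $M_J$, of even dimension $d$, and Mukai's form is non-degenerate on its smooth locus. Lemma \ref{parity} also applies to the singular locus of $Z_0$, which therefore has dimension at most $d-2$.

Let us obtain the same bound for $\partial:=\overline{Z_0}\setminus Z_0$. By Theorem \ref{known}(3), $\overline{Z_0}$ is the closure of $Z_0$ in $\overline{\II}$, and it is Zariski closed in both $M^\mu_I$ and $M^\mu_J$. The points of $M^\mu_\bullet$ are covered by the images of countably many maps with finite fibers
$$\iota_\bullet:\ \II_1\times\cdots\times\II_a\times S^b_\circ\longrightarrow M^\mu_\bullet,\qquad ((V_i),(z_j))\longmapsto\Big(\bigoplus V_i,\ \sum l_jz_j\Big).$$
Here the $\II_i$ are moduli spaces of irreducible anti-self-dual connections, $S^b_\circ$ is the space of $b$-tuples of distinct points, and the $l_j$ are positive integers. The source is a hyperk\"ahler manifold independent of $\bullet$.

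The map $\iota_\bullet$ is a morphism for the structure $\bullet$. Indeed, it is induced \'etale locally by a flat family of kernels of surjections from $\bigoplus V_i$ onto the structure sheaf of a curvilinear subscheme of length $l_j$ at $z_j$. Hence the set
$$\iota_I^{-1}(\overline{Z_0})=\iota_J^{-1}(\overline{Z_0})$$
is analytic for $I$ and $J$, and its components have even dimension. So $\partial$ is a countable union of constructible sets of even dimension. As $\dim(\partial)<d$, we get $\dim(\partial)\leq d-2$.

The smooth locus of $Z_0$ is thus an open subset of $X$ whose complement has codimension at least $2$. Mukai's form extends to a closed form $\omega$ on $X_{\mathrm{reg}}$, and $\omega^{d/2}$ vanishes nowhere since it vanishes on no divisor.

Let $\widetilde X\to X$ be a projective desingularization. There are a smooth projective variety $X'$, a generically finite surjection $X'\to\widetilde X$, and a coherent sheaf $F$ on $S\times X'$ which, over a dense open subset of $X'$, is a family classified by the map to $Z_0$. By \cite[\S10.3]{HL}, the pull-back of $\omega$ to this open subset is a constant multiple of the component of $\mathrm{ch}_2(F)$ in
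$$H^2(S,\OO_S)\otimes H^0(X',\Omega^2_{X'}).$$
Hence it is regular on $X'$. Taking the trace, we see that $\omega$ is regular on $\widetilde X$.
\end{proof}

\section{The reduction to a local model} \label{red}

\subsection{Statement of the reduction}

Let $L$ be a connected reductive group with $\Gamma\subset L\subset SL_2$. Its representation ring is a domain. Let $W$ be an irreducible affine variety with trivial $L$-action, let $o\in W$, and let $\VV$ be an $L$-equivariant $\gg$-bundle on $(\AA^2\setminus0)\times W$. For general $w\in W$, we extend $\VV_w$ to $\AA^2$ by Lemma \ref{ext}, and we denote by $E$ the fiber at $0$, which is an $L$-module. We say that $(W,o,\VV)$ is a \textit{local model} if
\begin{enumerate}
\item[(a)] $\VV_o\cong\gg\otimes\OO$, with trivial action of $L$ on $\gg$;
\item[(b)] the Kodaira--Spencer map
$$T_oW\longrightarrow H^1(\AA^2\setminus0,\gg\otimes\OO)=\gg\otimes x^{-1}y^{-1}\CC[x^{-1},y^{-1}]$$
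is injective; and
\item[(c)] there is an $L$-module $Q$ such that
\begin{equation} \label{char}
(2-[\CC^2])\,[Q]=r-[E]\qquad\text{and}\qquad\dim(Q^\Gamma)=\dim(W).
\end{equation}
\end{enumerate}
The rest of this section is devoted to the proof of

\begin{proposition} \label{reduction}
Let $(W,o,\VV)$ be a local model, let $W'$ be the normalization of $W$, and let $o'\in W'$ be a point above $o$. Then $(W',o')$ is a transversal singularity of one of the varieties $X$ of Proposition \ref{symp}.
\end{proposition}

Let $V_0$ be given by Lemma \ref{V0}. By stability and Serre duality, we have $H^0(S,V_0)=H^2(S,V_0)=0$. We set
\begin{itemize}
\item $N:=H^1(S,V_0)^\Gamma$, viewed as an affine space, and $d:=\dim(W)+\dim(N)$;
\item $(A,\mm)$ the completed local ring of $W\times N$ at $(o,0)$, and $A_n:=A/\mm^{n+1}$;
\item $R$ the completed local ring of $W'\times N$ at $(o',0)$.
\end{itemize}
The ring $R$ is a normal domain of dimension $d$. It is finite over $A$, and it is the normalization of the image of $A$.

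\subsection{Extension of the model across the origin}

\begin{lemma} \label{flat}
There exist a blow-up $\widetilde W\to W'$ and an $L$-equivariant coherent sheaf $F$ on $\AA^2\times\widetilde W$, flat over $\widetilde W$ and extending the pull-back of $\VV$, such that
\begin{enumerate}
\item $F$ is locally free above $\{a\neq0\}$, for some nonzero $a\in\CC[W']$;
\item if $w\in\widetilde W$ lies above $o'$, then $F_w$ is a subsheaf of $\gg\otimes\OO_{\AA^2}$, and the quotient is supported at $0$ and is isomorphic to $Q$ as an $L$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The direct image $\overline{\VV}$ of $\VV$ on the normal affine variety $\AA^2\times W'$ is coherent and reflexive. Dualizing an equivariant surjection from a free module onto $\overline{\VV}^*$, we embed $\overline{\VV}$ in an equivariant free module $\LL$, as a subbundle outside $0\times W'$. By \cite[Th\'eor\`eme 5.2.2]{RG}, the strict transform of $\LL/\overline{\VV}$ under some blow-up $\widetilde W\to W'$ is flat over $\widetilde W$. Let $F$ be the kernel of the surjection from the pull-back of $\LL$ onto this strict transform. Then $F$ is equivariant and flat, and its fibers are subsheaves of free modules, hence torsion-free.

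The generic fiber of $F$ is that of $\overline{\VV}$. It is reflexive on a smooth surface, hence locally free, which gives (1).

The Koszul complex of $(x,y)$ on $F$ consists of flat $\OO_{\widetilde W}$-modules and has coherent homology over $\widetilde W$. So it is perfect, and the $L$-equivariant Euler characteristic of its fibers is constant. At a general point, it equals $[E]$. At a point $w$ above $o'$, we have $F_w^{**}=\gg\otimes\OO$ by (a), and the Euler characteristic equals $r-(2-[\CC^2])[F_w^{**}/F_w]$. Comparing with (\ref{char}) gives (2).
\end{proof}

\subsection{Gluing the model into the surface}

Lifting the $\Gamma$-module $T_p^*S$ to the local ring at $p$, we obtain a $\Gamma$-stable affine neighborhood $U_0$ of $p$ and an equivariant \'etale map $U_0\to\AA^2$ whose fiber over $0$ is $\{p\}$. We may assume that $V_0$ is equivariantly trivial on $U_0$. We keep the names $\VV$ and $F$ for the pull-backs by this map.

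\begin{lemma} \label{glue}
There is a compatible system of $\Gamma$-equivariant $\gg$-bundles $\EE_n$ on $(S\setminus p)\times\Spec(A_n)$, with $\EE_0=V_0$, such that
\begin{enumerate}
\item $\EE_n$ is identified with $\VV$ on $(U_0\setminus p)\times\Spec(A_n)$, compatibly with $n$;
\item the Kodaira--Spencer map $\kappa:T_oW\oplus N\to H^1(S\setminus p,V_0)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $S$ by $U_0$ and by $\Gamma$-stable affine open sets $U_1,\ldots,U_k$ not containing $p$. For $i<j$, the intersection $U_{ij}$ is affine and does not contain $p$. We take the bundle $\VV$ on $(U_0\setminus p)\times\Spec(A_n)$, and the constant deformation of $V_0$ on $U_i\times\Spec(A_n)$ for $i\geq1$. We construct equivariant gluing isomorphisms $\varphi_{ij}$ by induction on $n$, starting from those of $V_0$.

Since $\Aut(\gg)$ is smooth and $U_{ij}$ is affine, each $\varphi_{ij}$ lifts from $A_n$ to $A_{n+1}$. The lifts form an affine space under $H^0(U_{ij},V_0)\otimes\mm^{n+1}/\mm^{n+2}$, in which $\Gamma$ has a fixed point. For such invariant lifts, the defect of the cocycle condition is an invariant \v{C}ech $2$-cocycle with values in $V_0\otimes\mm^{n+1}/\mm^{n+2}$, relative to the affine cover $(U_i)$ of the \textit{whole} surface $S$. As $H^2(S,V_0)=0$, it is the coboundary of an invariant $1$-cochain, which we use to correct the lifts. This proves (1).

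Along $\{o\}\times N$ the model is constant. In these directions, $\EE_1$ is therefore a first order deformation of $V_0$ on $S$, given by a linear map $N\to H^1(S,V_0)^\Gamma=N$. At the first step of the induction, we add an invariant $1$-cocycle so that this map becomes the identity. Consider now the exact sequence
$$0\to H^1(S,V_0)\to H^1(S\setminus p,V_0)\to H^2_p(V_0)\cong H^1(\AA^2\setminus0,\gg\otimes\OO).$$
By (1), the image of $\kappa(\xi,\eta)$ in the last group is the Kodaira--Spencer class of $\xi\in T_oW$. So $\kappa(\xi,\eta)=0$ forces $\xi=0$ by (b), and then $\eta=0$.
\end{proof}

If $D$ is a smooth projective curve, then we denote by $M(D)$ the moduli space of stable bundles of rank $r$ and degree $0$ on $D$.

\begin{lemma} \label{curve}
There is a smooth projective curve $D\subset S\setminus p$ such that $V_0|_D$ is stable, and such that the morphism $\rho:\Spec(A)\to M(D)$ defined by the $\EE_n|_D$ induces a surjection
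$$\widehat{\OO}_{M(D),\,V_0|_D}\longrightarrow A.$$
\end{lemma}

\begin{proof}
We have $H^1(S\setminus p,V_0)=\varinjlim_k\Ext^1(\mm_p^k,V_0)$, so the image of $\kappa$ comes from $\Ext^1(\mm_p^k,V_0)$ for some $k$. Let $D$ be a general member of a suitable large multiple of $|H|$. Then $V_0|_D$ is stable by the Mehta--Ramanathan theorem \cite[\S7.2]{HL}, and
$$\Ext^1(\mm_p^k,V_0(-D))\cong H^1(S,\mm_p^k\otimes V_0^*(D))^*=0$$
by Serre duality and Serre vanishing. Hence $\Ext^1(\mm_p^k,V_0)$ injects into $H^1(D,V_0|_D)$, which is a subspace of the tangent space $H^1(D,\End(V_0|_D))$ of $M(D)$. By Lemma \ref{glue}(2), the differential of $\rho$ is injective, and the result follows.
\end{proof}

\subsection{Proof of Proposition \ref{reduction}}

\textit{Step 1: an algebraic family.} Let $Y:=\widetilde W\times_{W'}\Spec(R)$. This is a blow-up of $\Spec(R)$, so $Y$ is integral and $H^0(Y,\OO_Y)=R$. Let $Y_n:=Y\otimes_AA_n$. By Lemma \ref{glue}(1), the pull-backs of $F$ and $\EE_n$ glue to a compatible system of $\Gamma$-equivariant coherent sheaves on $S\times Y_n$, flat over $Y_n$. By Grothendieck's existence theorem, this system comes from a $\Gamma$-equivariant coherent sheaf $\FF$ on $S\times Y$, flat over $Y$.

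Every closed point of $Y$ lies above the closed point of $\Spec(R)$. At such a point, the fiber of $\FF$ is a subsheaf of $V_0$, with quotient $Q$ supported at $p$. It is therefore stable, with $c_1=0$ and
$$c_2=c:=c_2(V_0)+\dim(Q).$$
By openness \cite[\S2.3]{HL}, all the geometric fibers of $\FF$ are torsion-free and stable. Their invariant Euler characteristic is constant, equal to
\begin{equation} \label{euler}
\sum_i(-1)^i\dim H^i(S,V_0)^\Gamma-\dim(Q^\Gamma)=-\dim(N)-\dim(W)=-d.
\end{equation}

\textit{Step 2: the generic fiber.} By Lemma \ref{flat}(1), a power of $a$ lies in the $r$-th Fitting ideal of $F$. Passing to completed stalks, we see that the same power lies in the $r$-th Fitting ideal of $\FF$ at every closed point of $S\times Y$, hence everywhere. So the generic fiber $V$ of $\FF$ is locally free.

On $\EE_n$, consider the Killing form $\beta$ and the trilinear form $\beta([\cdot,\cdot],\cdot)$. Regular functions on $(U_0\setminus p)\times Y_n$ extend across $p\times Y_n$, also locally on $U_0\times Y_n$. So these forms extend to the glued sheaves, and they algebraize to $\Gamma$-invariant forms on $\FF$. At a point of $U_1$, where the deformation is constant, they are the corresponding forms of $\gg$. As $\det(V)$ is trivial, $\beta$ is then non-degenerate everywhere on $V$. We obtain an invariant morphism $\Lambda^2V\to V$ which makes one fiber isomorphic to $\gg$.

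Let $Z_0\subset M_I$ be the Zariski closure of the point defined by $V$. Spreading out $V$ and its structures over a variety, and using Lemma \ref{Z}(1), we see that a dense set of closed points $V'\in Z_0$ are $\Gamma$-equivariant $\gg$-bundles with invariant Euler characteristic $-d$; see (\ref{euler}). By stability, they satisfy $\dim H^1(S,V')^\Gamma=d$. Lemma \ref{Z} now gives
\begin{equation} \label{upper}
Z_0\subset Z,\qquad\text{and}\qquad\dim(T_{V'}Z)\leq d\ \text{ for these points }V'.
\end{equation}

\textit{Step 3: $Z_0$ is a component of $Z$.} Let $B$ be the closure of $Z_0$ in the Gieseker moduli space. The morphism $\pi:B\to\overline{Z_0}\subset M^\mu_I$ is projective and birational, and $\FF$ defines a dominant morphism $\psi:Y\to B$. Let $B'\subset B$ be the open set of slope stable sheaves which are locally free along $D$ and have stable restriction to $D$, and let $\mathrm{res}:B'\to M(D)$ be the restriction morphism. Then $\psi$ maps $Y$ into $B'$, since it maps the closed points there. Moreover, $\mathrm{res}\circ\psi$ is the composite of $Y\to\Spec(A)$ and $\rho$, since this holds on every $Y_n$.

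By Lemma \ref{curve}, $R$ is finite over the completed local ring of the closure of $\mathrm{res}(B')$ at $V_0|_D$. Hence $\dim(Z_0)\geq d$. With (\ref{upper}), this shows that $Z_0$ is an irreducible component of $Z$, of dimension $d$. Let $X$ be the corresponding variety of Proposition \ref{symp}.

\textit{Step 4: the local ring.} By Theorem \ref{known}(2), $\pi\circ\psi$ contracts the closed fiber of $Y$ to the point
$$\bar x:=(V_0,\ \dim(Q)\cdot p).$$
So it maps $Y$ into any affine neighborhood of $\bar x$, and it factors through $\Spec(R)$. As $R$ is normal, the resulting dominant morphism lifts to $\phi:\Spec(R)\to X$. Let $x\in X$ be the image of the closed point.

The points of $\pi^{-1}(\bar x)$ are subsheaves of $V_0$ with quotient supported at $p$. They lie in $B'$, and $\mathrm{res}$ sends all of them to $V_0|_D$. Since $\pi$ is proper, there is a neighborhood $U$ of $\bar x$ such that $\mathrm{res}$ maps $\pi^{-1}(U)$ into an affine open subset of $M(D)$. The regular functions on $\pi^{-1}(U)$ are rational functions integral over $\OO_U$, so they are regular on the normalization of $U$. Thus $\mathrm{res}$ defines a morphism from a neighborhood of $x$ in $X$ to $M(D)$. Its composite with $\phi$ is induced by $\rho$, as one sees at the generic point.

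It follows from Lemma \ref{curve} that the image of $\phi^*:\widehat{\OO}_{X,x}\to R$ contains the image of $A$. So $R$ is finite over the image of $\phi^*$, and has the same field of fractions. But $\widehat{\OO}_{X,x}$ is a normal domain of dimension $d=\dim(R)$. Hence $\phi^*$ is injective, and then bijective. By Artin's approximation theorem \cite{Ar}, we conclude that
$$(X,x)\cong(W',o')\times(N,0)$$
as analytic germs. \qed

\section{Case of nilpotent orbits} \label{nilp}

In this section, $\Gamma$ is the binary tetrahedral group and $L=SL_2$. We identify an $L$-module with its character on $\mathrm{diag}(z,z^{-1})$, and for $k\geq0$ we set
\begin{equation} \label{qk}
q_k:=\frac{2-z^k-z^{-k}}{2-z-z^{-1}}=\sum_{|i|<k}(k-|i|)\,z^i.
\end{equation}

\subsection{The local model}

We use an algebraic form of Kronheimer's correspondence \cite{Kr}. Write $\AA^2\setminus0=SL_2/\mathbb{G}_a$, where $\mathbb{G}_a$ is the group of the matrices $n(s):=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Let $W:=\overline{\Orb}$ and $o:=0$. For $e\in W$, let $n(s)$ act on $\gg$ by $\exp(s\ad e)$. The homogeneous bundles
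$$\VV_e:=SL_2\times^{\mathbb{G}_a}\gg$$
form an $SL_2$-equivariant $\gg$-bundle $\VV$ on $(\AA^2\setminus0)\times W$.

\begin{proposition} \label{modelA}
If $\Orb$ has height at most $6$, then $(\overline{\Orb},0,\VV)$ is a local model.
\end{proposition}

\begin{proof}
Condition (a) is clear. The projection $SL_2\to\AA^2\setminus0$ has the sections
$$\sigma_1=\begin{pmatrix}x&0\\y&x^{-1}\end{pmatrix}\ \text{ over }\{x\neq0\},\qquad\sigma_2=\begin{pmatrix}x&-y^{-1}\\y&0\end{pmatrix}\ \text{ over }\{y\neq0\},$$
and $\sigma_1=\sigma_2\,n(1/xy)$. So $\VV_e$ has the transition function $\exp(\ad e/xy)$. Up to sign, the Kodaira--Spencer map sends $\xi\in T_0W\subset\gg$ to $\xi/xy$, which proves (b).

Let $e\in\Orb$. By the Jacobson--Morozov theorem, the action of $\mathbb{G}_a$ on $\gg$ extends to $SL_2$. This trivializes $\VV_e$, and shows that $E$ is $\gg$ with this action. Let $\gg=\bigoplus_k\gg_k$ be the weight decomposition; the height of $\Orb$ is the largest $k$ with $\gg_k\neq0$. We have
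$$r-[E]=\sum_{k\geq1}\dim(\gg_k)\,(2-z^k-z^{-k}).$$
Subtracting the coefficient of $z^{n+2}$ from that of $z^n$ in (\ref{qk}), we find
$$q_k=[S^{k-1}\CC^2]+2\sum_{n=0}^{k-2}[S^n\CC^2]\qquad\text{for }k\geq1.$$
Hence the first equation of (\ref{char}) holds for the $SL_2$-module $Q$ with character $\sum_{k\geq1}\dim(\gg_k)\,q_k$.

By assumption, $Q$ involves only the modules $S^n\CC^2$ with $n\leq5$. The invariants of the binary tetrahedral group are generated in degrees $6$, $8$, and $12$, so only $n=0$ contributes to $Q^\Gamma$. Therefore
$$\dim(Q^\Gamma)=\dim(\gg_1)+2\sum_{k\geq2}\dim(\gg_k)=\dim(\gg)-\dim(\gg_0)-\dim(\gg_1).$$
The right-hand side is $\dim(\Orb)$ \cite[\S4.1]{CM}, which proves (c).
\end{proof}

\subsection{Proof of Theorem A} \label{proofA}

It suffices to apply Proposition \ref{reduction} to the local model of Proposition \ref{modelA}. \qed

\begin{remark}
Since $\widetilde{\Orb}$ is a cone, all its singularities appear arbitrarily close to the vertex. So the same variety $X$ also realizes the normalized slices in $\overline{\Orb}$ to all the smaller orbits.
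\end{remark}

\subsection{Study of the minimal orbit} \label{minimal}

We now prove Proposition C. The cone $\overline{\Orb}_{\min}$ is normal, and its vertex is its only singular point. When $\gg$ is not of type $C$, the orbit $\Orb_{\min}$ is simply connected \cite[\S6.1 and \S8.4]{CM}. Let $(X,x)$ be given by Theorem A. Then $x$ has arbitrarily small neighborhoods with simply connected smooth locus.

The variety $X$ has canonical singularities and trivial canonical class. By the decomposition theorem \cite[Theorem 1.5]{HP}, it has a finite cover, \'etale in codimension one, of the form
$$T\times X_1\times\cdots\times X_k\longrightarrow X,$$
where $T$ is an abelian variety, and each $X_i$ is either irreducible symplectic or Calabi--Yau of dimension at least $3$. The $X_i$ carry no reflexive $1$-form, so the symplectic form of the product is a sum of $2$-forms pulled back from the factors. Hence every $X_i$ is irreducible symplectic.

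By purity, the cover is \'etale over $X_{\mathrm{reg}}$, so it is trivial over a neighborhood of $x$. Thus $(\overline{\Orb}_{\min},0)\times(\CC^m,0)$ is isomorphic to a germ of the product. Its singular locus is nonempty and irreducible, so exactly one factor $(X_i,x_i)$ is singular. We get
$$(X_i,x_i)\times(\CC^{l},0)\cong(\overline{\Orb}_{\min},0)\times(\CC^m,0),$$
and $l\leq m$ by comparing the singular loci. Direct factors of analytic germs can be cancelled \cite{HM}, so $(X_i,x_i)\cong(\overline{\Orb}_{\min},0)\times(\CC^{m-l},0)$. \qed

\section{Case of Schubert varieties} \label{schub}

In this section, $\Gamma=\mu_8$, and $L=\Gm$ is the diagonal torus of $SL_2$.

\subsection{The local model}

We refer to \cite[\S2]{Zh} for the following facts. The variety $\Gr_{\leq\lambda}$ is normal, of dimension $\sum_{\alpha>0}\langle\alpha,\lambda\rangle$, where the sum runs over the positive roots. The kernel $G_1$ of the evaluation $G[t^{-1}]\to G$ at $t=\infty$ embeds in $\Gr$ as an open neighborhood of $o$, and $W:=G_1\cap\Gr_{\leq\lambda}$ is an affine variety.

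For $w\in W$, let $\VV_w$ be obtained by gluing the trivial $\gg$-bundles on $\{x\neq0\}$ and $\{y\neq0\}$ through $\Ad(w(xy))$; compare \cite{BF}. Since $xy$ is $L$-invariant, these bundles form an $L$-equivariant $\gg$-bundle $\VV$ on $(\AA^2\setminus0)\times W$.

\begin{proposition} \label{modelB}
If $\langle\theta,\lambda\rangle\leq8$, then $(W,o,\VV)$ is a local model.
\end{proposition}

\begin{proof}
Condition (a) is clear. Up to sign, the Kodaira--Spencer map sends $\xi(t)\in T_oW\subset t^{-1}\gg[t^{-1}]$ to $\xi(xy)$, which proves (b).

The group $G[t]$ surjects onto every $G(\CC[t]/t^n)$, since the latter is generated by root subgroups. So a general $w\in W$ can be written $w=g\,t^\lambda h$ with $g\in G[t]$ and $h\in G[\![t]\!]$. Then $h\in G[\![t]\!]\cap G[t,t^{-1}]=G[t]$. Changing the two trivializations by $g(xy)$ and $h(xy)$, we see that $\VV_w$ is equivariantly isomorphic to the bundle with transition function $\Ad((xy)^\lambda)$.

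The line bundle with transition function $(xy)^k$ is generated by the section equal to $x^k$ in one chart and to $y^{-k}$ in the other, and this section has weight $\pm k$. Therefore
$$r-[E]=\sum_{\alpha>0}\big(2-z^{\langle\alpha,\lambda\rangle}-z^{-\langle\alpha,\lambda\rangle}\big),$$
and we take for $Q$ the $L$-module with character $\sum_{\alpha>0}q_{\langle\alpha,\lambda\rangle}$. As $\langle\alpha,\lambda\rangle\leq\langle\theta,\lambda\rangle\leq8$, the weights of $Q$ lie between $-7$ and $7$ by (\ref{qk}). Hence $Q^\Gamma$ is the zero weight space, whose dimension is $\sum_{\alpha>0}\langle\alpha,\lambda\rangle=\dim(W)$. This proves (c).
\end{proof}

\subsection{Proof of Theorem B} \label{proofB}

As $W$ is a normal open neighborhood of $o$ in $\Gr_{\leq\lambda}$, the result follows from Propositions \ref{reduction} and \ref{modelB}. \qed

\begin{remark}
The numbers $6$ and $8$ come only from the groups $\Gamma$ of Lemma \ref{surface}. For the binary icosahedral group, whose first invariant has degree $12$, the computation of Proposition \ref{modelA} works up to height $12$. To use it, one would have to replace $[S/\Gamma]$ by a K3 orbifold with a point of type $E_8$. We have not extended Proposition \ref{symp} to that setting.
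\end{remark}

\end{document}
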